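# An EXPTIME Algorithm for Almost-Sure and Limit-Sure Rabin Objectives in Limit-Deterministic POMDPs and Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almost-sure and limit-sure Rabin objectives are undecidable in partially observable Markov decision processes (POMDPs). Multi-environment MDPs (MEMDPs) avoid this by hiding only a parameter that never changes. We let it change. A POMDP is *limit-deterministic* if, inside its end components, the state, action and observation determine the next state. This class contains MEMDPs whose environment changes finitely often, posterior-deterministic POMDPs, and hierarchical probabilistic automata. Our main result is that almost-sure and limit-sure Rabin objectives are EXPTIME-complete for this class. They remain so against an adversary who moves concurrently and sees the hidden state. For limit-deterministic POMDPs, the optimal probability is also computable to any precision. In contrast to MEMDPs, almost-sure winning depends on the numerical probabilities and may require infinite memory.

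## 1 Introduction

A basic question about a Markov decision process (MDP) is whether some strategy satisfies a temporal specification with probability one (*almost-surely*), or with probability arbitrarily close to one (*limit-surely*). For Rabin objectives, both questions can be answered in polynomial time [2].

This changes once the state is hidden. In POMDPs, almost-sure co-Büchi objectives are undecidable [1], limit-sure reachability is undecidable [17], and optimal probabilities cannot be approximated [19]. One therefore wants to know which kinds of hidden information can be handled.

MEMDPs [22] give one answer. Their state is visible, and their transition function is one of finitely many fixed *environments*. Suilen, van der Vegt and Junges [24] proved that almost-sure Rabin objectives are PSPACE-complete in MEMDPs. Their algorithm recurses on the set of environments that are still possible, which can only shrink. They asked whether more expressive classes of POMDPs can be treated, and named environments that change over time as an example.

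We answer this question for a class defined by one condition: inside end components, the observations suffice to track a known state. Elsewhere, the model is an arbitrary POMDP. We call such models *limit-deterministic*.

The following example shows what changes. A coin is *fresh*, *low* or *high*, and shows heads with probability $1/2$, $1/3$ or $2/3$, respectively. It starts fresh. After each toss, a fresh coin silently becomes low or high, each with probability $1/10$. The controller sees the tosses and announces "low" or "high" in every round. Its objective is to be right from some round on.

Following the majority of the tosses wins almost-surely, although after the first round no environment is ever ruled out. If low and high had the same bias, no strategy would win with probability above $1/2$. Finite memory also fails: low and high induce the same graph on the memory, and a bottom component of that graph would have to announce only "low" and only "high". Thus, sets of possible environments no longer describe the problem.

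**Table 1.** Rabin objectives, with new results in bold. Complexity classes denote completeness unless preceded by "in". A star marks results stated for parity objectives.

| Model | Almost-sure | Limit-sure | Approximating the value |
|---|---|---|---|
| MEMDP | PSPACE [24] | PSPACE* [10] | computable* [5, 10] |
| Posterior-deterministic POMDP | **in EXPTIME** | **in EXPTIME** | **computable** (reachability: [15]) |
| MEMDP with one change | **EXPTIME** | **EXPTIME** | **computable** |
| Limit-deterministic POMDP | **EXPTIME** | **EXPTIME** | **computable** |
| Limit-deterministic game | **EXPTIME** | **EXPTIME** | not treated |
| POMDP | undecidable [1] | undecidable [17] | undecidable [19] |

Table 1 summarizes our results. The algorithm has two ingredients. First, the most likely state mispredicts the distribution of the next observation only finitely often, whatever the players do (Sect. 4). Second, this statistical fact can be replaced by a move of the adversary in a finite game of perfect information (Sect. 5). Section 6 solves the resulting games. It also treats environments that the adversary changes in secret, and approximates values. Full proofs follow the references.

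### Related Work

MEMDPs were introduced by Raskin and Sankur [22]. Almost-sure winning was settled in [24, 25], and limit-sure winning by Chatterjee, Doyen, Raskin and Sankur [10]. Bordais and Raskin [5] improved the approximation of values and reduced POMDPs of non-increasing belief entropy to MEMDPs. The MEMDPs in these works have a fixed environment, no opponent during play, and objectives on the visible state. We remove all three restrictions.

Fijalkow et al. [15] approximate reachability values in *posterior-deterministic* POMDPs, where every transition preserves knowledge of the state. They leave $\omega$-regular objectives open. Hierarchical probabilistic automata [6] allow boundedly many hidden branchings, but have no observations to learn from. Both classes are limit-deterministic. Other routes to decidability restrict the memory of strategies [9] or require the state to be revealed repeatedly [3]. For long-run averages in games, Ziliotto [26] proposed irreversibility of the hidden state as a dividing line.

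Several of our tools have precedents. The potential in Sect. 4 is a Hellinger-type quantity in the tradition of Kakutani [18]. Error bounds for most-likely-model prediction are known from learning theory [21]. Learning by sampling and discarding unlikely hypotheses appear in [5, 10, 15, 22]. Replacing a numerical bound by an infinitary obligation of one player follows Bojańczyk [4]. The name of our class is borrowed from Büchi automata that are deterministic in the limit [12].

## 2 Background and Notation

For a finite set $X$, let $\mathit{Dist}(X)$ be the set of distributions on $X$. For a nonnegative vector $w$, we write $\mathit{Supp}(w)$ for its support and $|w|$ for the sum of its entries. The indicator of a condition $P$ is $\mathbf 1[P]$.

### 2.1 Partially Observable Games

**Definition 1 (Game).** A *game* is a tuple $\mathcal G=\langle S,A,B,O,\iota,p\rangle$. It has finite sets of states $S$, controller actions $A$, adversary actions $B$ and observations $O$. The initial distribution is $\iota\in\mathit{Dist}(S)$, and the transition function is $p\colon S\times(A\times B)\to\mathit{Dist}(O\times S)$. A *POMDP* is a game with $|B|=1$.

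The state $s_0$ is drawn from $\iota$. In round $t$, the players simultaneously choose the two components of $c_t\in A\times B$, and $(o_t,s_{t+1})$ is drawn from $p(s_t,c_t)$. Then $c_t$ and $o_t$ are announced.

All probabilities are rational, and $p_{\min}$ is the least positive probability in $\iota$ and $p$. We write $d(s,c)$ for the marginal of $p(s,c)$ on $O$, and
$$\mathit{Post}(J,c,o)=\{s'\mid \exists s\in J\colon p(s,c)(o,s')>0\}.$$

An *end component* is a nonempty set of pairs $(s,c)$ whose states are closed under the transitions of these pairs and strongly connected by them. A pair is *stable* if it belongs to an end component, and *unstable* otherwise. Stable pairs are computable in polynomial time. The maximal expected number of rounds with an unstable pair is finite, even if both players cooperate and see the state [2, 13].

### 2.2 Strategies and Objectives

A *public history* lists the past actions and observations. A *full history* also lists the states. A controller strategy $\sigma$ maps public histories to $\mathit{Dist}(A)$. An adversary strategy $\tau$ maps full histories to $\mathit{Dist}(B)$. It is *public* if it depends only on the public history. Strategies may also toss and remember private coins, which adds no power by Kuhn's theorem.

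A *Rabin objective* $\Phi$ consists of $k$ pairs $\langle\mathfrak B_i,\mathfrak C_i\rangle$ of subsets of $S$. A sequence of states satisfies $\Phi$ if, for some $i$, it eventually stays in $\mathfrak B_i$ and visits $\mathfrak C_i$ infinitely often. Satisfaction does not depend on finite prefixes.

**Definition 2 (Winning).** The controller wins *almost-surely* if some $\sigma$ has $\mathbb P^{\sigma,\tau}(\Phi)=1$ for all $\tau$. It wins *limit-surely* if $\sup_\sigma\inf_\tau\mathbb P^{\sigma,\tau}(\Phi)=1$.

We use two published results and an elementary lemma.

**Theorem 3 ([8, 14]).** In a finite concurrent stochastic game of size $m$ in which both players see the state, almost-sure and limit-sure winning for a parity objective with $j$ priorities are decidable in time $m^{O(j)}$.

**Theorem 4 ([20]).** A nondeterministic Streett automaton with $n$ states and $k$ pairs has an equivalent deterministic parity automaton with $2^{O(nk\log(nk))}$ states and $O(nk)$ priorities. It can be built in time polynomial in this state bound and the size of the alphabet.

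**Lemma 5 (Comparison).** Let $\mu,\nu$ be probability measures on infinite words over a finite alphabet, and let $F$ be a Borel set. If every finite prefix of a word in $F$ is at least as likely under $\nu$ as under $\mu$, then $\mu(F)\le\nu(F)$.

## 3 Limit-Deterministic Games and the Problem Statement

**Definition 6 (Limit-deterministic).** A pair $(s,c)$ is *branching* if $|\mathit{Post}(\{s\},c,o)|\ge2$ for some $o$. A game is *limit-deterministic* if no stable pair is branching. For a stable pair and $o\in\mathit{Supp}(d(s,c))$, we denote the unique successor by $\mathit{next}(s,c,o)$.

The condition can be checked in polynomial time. It holds for the following models.

- **Posterior-deterministic POMDPs** have no branching pairs at all.
- **MEMDPs** are the special case where a state consists of an observed component and a fixed environment, with a uniform prior on environments.
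- **MEMDPs with changing environments** qualify whenever no end component contains a change. Changes may be silent and may depend on the actions. They may even be reversible, provided that no fully informed strategy causes infinitely many of them with positive probability.
- **Hierarchical probabilistic automata** qualify because every branching pair can leave its level for good.

Our decision problem is the following.

> Given a limit-deterministic game and a Rabin objective, does the controller win almost-surely? Does it win limit-surely?

**Theorem 7 (Main theorem).** Both problems are EXPTIME-complete. Their answers do not change if the adversary is restricted to public strategies.

The lower bound needs very little of the model.

**Theorem 8.** Both problems are EXPTIME-hard for reachability of a visible state in MEMDPs whose environment changes at most once on every play.

For limit-sure winning, Definition 6 cannot be relaxed by even one pair. The value 1 problem is undecidable for probabilistic automata with a single probabilistic transition [16].

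## 4 Likely States are Sufficient

Fix a limit-deterministic game. We compare the weight that the controller assigns to each state with the weight of the true path.

**Definition 9 (Weights, deviation).** Along a play, let
$$W_0=\iota,\qquad W_{t+1}(s')=\sum_s W_t(s)\,p(s,c_t)(o_t,s'),\qquad u_t=\iota(s_0)\prod_{i<t}p(s_i,c_i)(o_i,s_{i+1}).$$
A state $s$ *deviates* in round $t$ if $(s,c_t)$ is unstable or $d(s,c_t)\ne d(s_t,c_t)$.

The controller can compute $W_t$, and $W_t(s_t)\ge u_t>0$. Against an informed adversary, $W_t$ need not be proportional to the true posterior. It is nevertheless good enough.

**Theorem 10.** There is a rational $\gamma\in(0,1)$ with the following property. Put
$$D_t=\sum_{s\text{ deviates in round }t}\big(W_t(s)/u_t\big)^\gamma .$$
For every rational $\varepsilon\in(0,1)$, one can compute an integer $C$ such that, under all strategies, with probability at least $1-\varepsilon$,
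$$|W_t|\le C\,u_t\ \text{ for all }t\qquad\text{and}\qquad\sum_t D_t\le C.$$

The proof uses the potential $\sum_s(\rho(s)W_t(s)/u_t)^\gamma$, with $\rho$ from the next lemma. Since $\gamma<1$, a state that predicts the wrong distribution loses potential. Since $\gamma$ is close to $1$, the potential gained by branching is outweighed by the loss in $\rho$.

**Lemma 11.** One can compute rational $\rho\colon S\to[1,\infty)$, $\gamma\in(0,1)$ and $\kappa\in(0,1]$ such that, for all $s,s^*,c$ and with $d=d(s^*,c)$,
$$\sum_{o,s'}\rho(s')\,p(s,c)(o,s')\le\rho(s)-\mathbf 1[(s,c)\text{ unstable}],\tag{1}$$
$$\sum_{o,s'}d(o)^{1-\gamma}\big(\rho(s')\,p(s,c)(o,s')\big)^\gamma\le\rho(s)^\gamma-\kappa\,\mathbf 1[(s,c)\text{ unstable or }d(s,c)\neq d].\tag{2}$$

We draw one consequence for each winning mode. Let $\hat s_t$ be the first state, in a fixed order, that maximizes $W_t$.

**Corollary 12.** Under all strategies, almost-surely there are only finitely many rounds $t$ in which $s_t$ or $\hat s_t$ deviates.

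**Definition 13 (Calm, pruned filter).** For nonempty $J\subseteq S$, the pair $(J,c)$ is *calm* if all $(s,c)$ with $s\in J$ are stable and have the same distribution $d(s,c)$. Otherwise it is *noisy*.

For $\theta>0$, the *$\theta$-filter* starts from $\tilde w_0=\iota$. It obtains $w_t$ from $\tilde w_t$ by setting all entries below $\theta|\tilde w_t|$ to zero, and continues with $\tilde w_{t+1}(s')=\sum_s w_t(s)\,p(s,c_t)(o_t,s')$.

**Corollary 14.** For every rational $\varepsilon\in(0,1)$, one can compute $\theta>0$ and $N$ such that the sets $J_t=\mathit{Supp}(w_t)$ have two properties.

1. $J_0=\mathit{Supp}(\iota)$ and $J_{t+1}\subseteq\mathit{Post}(J_t,c_t,o_t)$, with equality if $(J_t,c_t)$ is calm.
2. Under all strategies, with probability at least $1-\varepsilon$, we have $s_t\in J_t$ for all $t$ and at most $N$ of the pairs $(J_t,c_t)$ are noisy.

## 5 Replacing Learning by an Adversary

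We now define two finite games of perfect information. In both, positions are nonempty sets $J\subseteq S$, and play starts in $J_0=\mathit{Supp}(\iota)$. Each round begins with the simultaneous choice of $c\in A\times B$ and produces an observation. A *thread* of a play is a sequence $s_0s_1\dots$ with $s_t\in J_t$ and $p(s_t,c_t)(o_t,s_{t+1})>0$ for all $t$.

### 5.1 The Guide Game for Almost-Sure Winning

**Definition 15 (Guide game).** After $c_t$ is chosen, the adversary publicly picks a *guide* $g_t\in J_t$. Then $o_t$ is drawn from $d(g_t,c_t)$, and $J_{t+1}=\mathit{Post}(J_t,c_t,o_t)$.

A thread is *faithful* in round $t$ if $(s_t,c_t)$ is stable and $d(s_t,c_t)=d(g_t,c_t)$. The controller wins a play if every thread that is faithful in all but finitely many rounds satisfies $\Phi$.

**Theorem 16.** The following are equivalent:

1. The controller wins $\mathcal G$ almost-surely.
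2. It wins $\mathcal G$ almost-surely against public adversaries.
3. It wins the guide game almost-surely.

Seeing the guides appears to help the controller. In $\mathcal G$, however, it can supply the guides itself by using $\hat s_t$. By Corollary 12, the true path is then eventually faithful.

**Example 17.** In the coin example, threads that stay fresh are never faithful. A low thread is eventually faithful only if the guides are eventually low, and likewise for high. Announcing the environment of the last guide therefore wins. If the two biases are equal, a low guide makes both kinds of thread faithful, and the controller loses.

### 5.2 The Pruning Game for Limit-Sure Winning

A limit-sure strategy may abandon states once they are unlikely enough. We let the adversary decide when this happens, and make him lose if he postpones it forever.

**Definition 18 (Pruning game).** If $(J_t,c_t)$ is calm, then $o_t$ is drawn from the common distribution and $J_{t+1}=\mathit{Post}(J_t,c_t,o_t)$. If it is noisy, the adversary picks $o_t$ and a nonempty set $J_{t+1}\subseteq\mathit{Post}(J_t,c_t,o_t)$.

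The controller wins a play if infinitely many rounds are noisy or every thread satisfies $\Phi$.

**Theorem 19.** The following are equivalent:

1. The controller wins $\mathcal G$ limit-surely.
2. It wins $\mathcal G$ limit-surely against public adversaries.
3. It wins the pruning game limit-surely.

Here the controller supplies the adversary's sets by running the $\theta$-filter. Corollary 14 bounds the number of noisy rounds, and hence the loss from not being able to choose their outcomes.

## 6 An EXPTIME Algorithm for Rabin Objectives

### 6.1 Solving the Finite Games

**Algorithm 1.**

1. Compute the stable pairs.
2. Build the guide game for almost-sure winning, or the pruning game for limit-sure winning.
3. Build a Streett automaton that guesses a thread witnessing a lost play.
4. Determinize and complement it, and take the product with the finite game.
5. Solve the resulting parity game in the same winning mode.

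**Lemma 20.** Algorithm 1 decides its finite game in exponential time.

Theorems 8, 16 and 19 and Lemma 20 together prove Theorem 7. The algorithm uses the probabilities only through their supports and through equality tests between the distributions $d(s,c)$.

For POMDPs, the guide game is turn-based, so pure memoryless strategies suffice in the product [11]. Almost-sure winning thus needs only a finite automaton that reads the observations and the most likely state.

### 6.2 Environments Changed in Secret

Changes of environment may also be chosen rather than random. Let $\leadsto$ be a relation on $S$. In the game *with secret changes*, the adversary may end any round by replacing the new state $s'$ with some $s''$ such that $s'\leadsto s''$. The controller is not told. Plays with infinitely many replacements count as won by the controller.

**Theorem 21.** Almost-sure Rabin objectives in limit-deterministic games with secret changes are EXPTIME-complete.

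### 6.3 Approximating the Value

Without an adversary, Corollary 14 also gives a quantitative result.

**Theorem 22.** Given a limit-deterministic POMDP, a Rabin objective $\Phi$ and a rational $\varepsilon>0$, one can compute a rational number within $\varepsilon$ of $\sup_\sigma\mathbb P^\sigma(\Phi)$.

## 7 Conclusion

Decidability of Rabin objectives does not require a fixed environment or shrinking sets of possible states. It suffices that hidden branching stays outside end components. Under this condition, almost-sure and limit-sure winning are EXPTIME-complete, even in concurrent games, and the values of POMDPs can be approximated. We leave open limit-sure winning with secret changes, and games in which all of the adversary's actions are hidden.

## References

1. C. Baier, M. Größer, N. Bertrand. Probabilistic ω-automata. *J. ACM*, 2012.
2. C. Baier, J.-P. Katoen. *Principles of Model Checking*. MIT Press, 2008.
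3. M. Belly, N. Fijalkow, H. Gimbert, F. Horn, G. A. Pérez, P. Vandenhove. Revelations: a decidable class of POMDPs with omega-regular objectives. *AAAI*, 2025.
4. M. Bojańczyk. Star height via games. *LICS*, 2015.
5. B. Bordais, J.-F. Raskin. Multi-environment MDPs with prior and universal semantics. arXiv:2602.10938, 2026.
6. R. Chadha, A. P. Sistla, M. Viswanathan. Power of randomization in automata on infinite strings. *LMCS*, 2011.
7. A. Chandra, D. Kozen, L. Stockmeyer. Alternation. *J. ACM*, 1981.
8. K. Chatterjee, L. de Alfaro, T. A. Henzinger. Qualitative concurrent parity games. *ACM TOCL*, 2011.
9. K. Chatterjee, M. Chmelík, M. Tracol. What is decidable about partially observable Markov decision processes with ω-regular objectives. *JCSS*, 2016.
10. K. Chatterjee, L. Doyen, J.-F. Raskin, O. Sankur. The value problem for multiple-environment MDPs with parity objective. *ICALP*, 2025.
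11. K. Chatterjee, M. Jurdziński, T. A. Henzinger. Quantitative stochastic parity games. *SODA*, 2004.
12. C. Courcoubetis, M. Yannakakis. The complexity of probabilistic verification. *J. ACM*, 1995.
13. L. de Alfaro. *Formal Verification of Probabilistic Systems*. PhD thesis, Stanford, 1997.
14. L. de Alfaro, T. A. Henzinger. Concurrent omega-regular games. *LICS*, 2000.
15. N. Fijalkow, A. Ghosh, R. Kniazev, G. A. Pérez, P. Vandenhove. Approximating the reachability value of posterior-deterministic POMDPs. arXiv:2602.07473, 2026.
16. N. Fijalkow, H. Gimbert, Y. Oualhadj. Deciding the value 1 problem for probabilistic leaktight automata. *LICS*, 2012.
17. H. Gimbert, Y. Oualhadj. Probabilistic automata on finite words: decidable and undecidable problems. *ICALP*, 2010.
18. S. Kakutani. On equivalence of infinite product measures. *Ann. of Math.*, 1948.
19. O. Madani, S. Hanks, A. Condon. On the undecidability of probabilistic planning and related stochastic optimization problems. *Artif. Intell.*, 2003.
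20. N. Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. *LMCS*, 2007.
21. J. Poland, M. Hutter. Asymptotics of discrete MDL for online prediction. *IEEE Trans. Inf. Theory*, 2005.
22. J.-F. Raskin, O. Sankur. Multiple-environment Markov decision processes. *FSTTCS*, 2014.
23. J. Reif. The complexity of two-player games of incomplete information. *JCSS*, 1984.
24. M. Suilen, M. van der Vegt, S. Junges. A PSPACE algorithm for almost-sure Rabin objectives in multi-environment MDPs. *CONCUR*, 2024.
25. M. van der Vegt, N. Jansen, S. Junges. Robust almost-sure reachability in multi-environment MDPs. *TACAS*, 2023.
26. B. Ziliotto. Mertens conjectures in absorbing games with incomplete information. arXiv:2106.09405, 2021.

# Appendix

## A Proofs of Sects. 2 and 3

**Proof of Lemma 5.** Let $U\supseteq F$ be open. For each word in $F$, take its shortest prefix whose cylinder lies in $U$. The distinct cylinders obtained are disjoint and cover $F$. Summing over them gives $\mu(F)\le\nu(U)$. The claim follows from outer regularity of $\nu$. ∎

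**Proof of Theorem 8.** We reduce from acceptance by alternating Turing machines in polynomial space [7], storing the tape in the hidden information as in [23]. Let the machine use $m$ cells on input $x$, padded to length $m$. We may assume that all computations halt within some number $T$ of steps, that every step writes the scanned cell, and that every non-halting configuration has two transitions.

*Construction.* The environments are $*$ and the pairs $(j,y)$, read as "cell $j$ holds $y$". The initial environment is uniform on $*$ and the pairs $(j,x_j)$. The visible state records the control state, the head position and the last transition. There are also visible sinks $\mathsf{win}$ and $\mathsf{lose}$, entered from accepting and rejecting control states. The objective is to reach $\mathsf{win}$.

In every other round, the controller declares the scanned symbol. It chooses the transition in existential states, and a fair coin chooses it in universal states. Suppose the head is at $j$ and the transition writes $y'$.

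- In environment $(j,y)$, play moves to $\mathsf{win}$ if $y$ was declared, and to $\mathsf{lose}$ otherwise.
- In environment $(j',y)$ with $j'\ne j$, the visible state follows the transition.
- In environment $*$, the visible state follows the transition, and the environment changes to $(j,y')$ with probability $1/2$.

The environment changes at most once. Every branching pair can leave $*$ for good, so the model is limit-deterministic.

*Accepting inputs.* The controller declares truthfully and follows an accepting strategy of the machine. Whenever the environment is $(j,y)$, cell $j$ does hold $y$. Hence every play reaches $\mathsf{win}$.

*Rejecting inputs.* Fix a pure strategy. Consider the path that stays in $*$ and on which the coins keep the configuration rejecting for as long as the declarations are true. If they are always true, this path reaches $\mathsf{lose}$.

Otherwise, let the first false declaration concern cell $j$, with true content $y$. Consider the path with the same coins that changes to $(j,y)$ at the last write to $j$, or starts in $(j,y)$ if there was none. It produces the same observations up to the false declaration, and then reaches $\mathsf{lose}$.

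In both cases the path has probability at least $4^{-T}/(m+1)$. Randomized strategies are mixtures of pure ones, so the controller does not win limit-surely. ∎

## B Proofs of Sect. 4

**Proof of Lemma 11.** One plus the maximal expected number of unstable rounds from $s$ is finite and satisfies (1). Linear programming therefore yields a rational solution $\rho\ge1$ of (1).

This solution is constant on every end component. Indeed, at a state of the component where $\rho$ is minimal, (1) forces all successors under the component's pairs to be minimal too. Strong connectivity does the rest.

If $(s,c)$ is unstable, the left side of (2) is at most $\sum_{o,s'}(\rho(s')p(s,c)(o,s'))^\gamma$. As $\gamma\to1$, this tends to a number at most $\rho(s)-1$, while $\rho(s)^\gamma\to\rho(s)$. Fix a rational $\gamma<1$ for which the left side is strictly below $\rho(s)^\gamma$ in all these finitely many cases.

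If $(s,c)$ is stable, each observation has at most one successor, and that successor has the same value of $\rho$. The left side of (2) then equals
$$\rho(s)^\gamma\sum_o d(o)^{1-\gamma}\,d(s,c)(o)^\gamma .$$
By the weighted AM–GM inequality, the sum is at most $1$, with equality only if $d=d(s,c)$.

Choose $\kappa$ below the finitely many positive gaps. Strict inequalities can be verified numerically, so suitable $\gamma$ and $\kappa$ can be found by search. ∎

**Proof of Theorem 10.** Let $\rho_{\max}=\max_s\rho(s)$ and $M=1+|S|\rho_{\max}/p_{\min}$. Define
$$X_t=\sum_s\big(\rho(s)W_t(s)/u_t\big)^\gamma,\qquad Z_t=X_t+\kappa\sum_{i<t}D_i .$$
Let $N_t$ count the rounds $i<t$ in which $(s_i,c_i)$ is unstable. We repeatedly use $(x+y)^\gamma\le x^\gamma+y^\gamma$. Condition on the full history up to $s_t$ and on $c_t$.

*Case 1: $(s_t,c_t)$ is stable.* Put $d=d(s_t,c_t)$. Observation $o$ has probability $d(o)$. Since the pair is not branching, $u_{t+1}=u_t\,d(o)$. By (2),
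$$\mathbb E[X_{t+1}]\le\sum_s\Big(\frac{W_t(s)}{u_t}\Big)^{\gamma}\sum_{o,s'}d(o)^{1-\gamma}\big(\rho(s')p(s,c_t)(o,s')\big)^\gamma\le X_t-\kappa D_t .$$
Thus $\mathbb E[Z_{t+1}]\le Z_t$.

*Case 2: $(s_t,c_t)$ is unstable.* We have $u_{t+1}\ge p_{\min}u_t$, so $X_{t+1}\le(M-1)X_t$. Also $\kappa D_t\le X_t$. Thus $Z_{t+1}\le MZ_t$.

It follows that $Z_tM^{-N_t}$ is a nonnegative supermartingale, with $Z_0\le M$. By Ville's maximal inequality, it ever exceeds $2M/\varepsilon$ with probability at most $\varepsilon/2$.

By (1), $\rho(s_t)+N_t$ is also a supermartingale, so $\mathbb E[N_\infty]\le\rho_{\max}$. By Markov's inequality, $N_\infty>2\rho_{\max}/\varepsilon$ has probability at most $\varepsilon/2$.

Outside these two events, $Z_t\le C_0:=(2/\varepsilon)M^{1+2\rho_{\max}/\varepsilon}$ for all $t$. Then $\sum_tD_t\le C_0/\kappa$ and $(|W_t|/u_t)^\gamma\le X_t\le C_0$. Any integer $C\ge\max(C_0/\kappa,\,C_0^{1/\gamma})$ works. ∎

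**Proof of Corollary 12.** We have $W_t(\hat s_t)\ge W_t(s_t)\ge u_t$. So $D_t\ge1$ whenever one of these states deviates. Letting $\varepsilon\to0$ in Theorem 10 shows that $\sum_tD_t$ is almost-surely finite. ∎

**Proof of Corollary 14.** Take $C$ from Theorem 10, and put $\theta=\min(1/C,p_{\min})$ and $N=\lceil C/\theta\rceil$.

(1) Nothing is removed from $\iota$, and the inclusion is immediate. Every nonzero entry of $w_t$ is at least $\theta|w_t|$. A calm round multiplies all entries by the same number and may add some of them together. It therefore creates no nonzero entry below the threshold.

(2) By induction, $w_t\le\tilde w_t\le W_t$. Consider a play in the event of Theorem 10. If $\tilde w_t(s_t)\ge u_t$, then
$$\tilde w_t(s_t)\ge|W_t|/C\ge\theta|\tilde w_t|.$$
So $s_t$ is kept, and $\tilde w_{t+1}(s_{t+1})\ge u_{t+1}$. By induction, $s_t\in J_t$ and $|\tilde w_t|\ge u_t$ for all $t$.

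If $(J_t,c_t)$ is noisy, some $s\in J_t$ deviates. This state has $W_t(s)\ge\theta|\tilde w_t|\ge\theta u_t$, so $D_t\ge\theta^\gamma\ge\theta$. There are at most $C/\theta$ such rounds. ∎

## C Proofs of Sect. 5

Several strategies below simulate a play of another game. When a simulation becomes undefined, the strategy continues arbitrarily. In both theorems, (1) implies (2) trivially.

### Proof of Theorem 16

**(2) ⇒ (3).** Let $\sigma$ win almost-surely against public adversaries. Use it in the guide game, ignoring the guides. Suppose it loses with positive probability against some $\tau$.

A thread that is faithful from round $T$ on is determined by $s_0\dots s_T$ and the play, through $\mathit{next}$. There are countably many finite histories and thread prefixes. Hence there are a history $h$ of $T$ rounds and a prefix $s_0\dots s_T$ for which the following event $F$ has positive probability: the play extends $h$, and the prefix extends to a thread that is faithful from round $T$ on and violates $\Phi$.

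Define a public adversary in $\mathcal G$. He plays his actions from $h$ for $T$ rounds. Afterwards he follows $\tau$, drawing its guides privately. With positive probability, the first $T$ rounds produce the actions and observations of $h$ together with the states $s_0\dots s_T$.

Condition on this. In each later round in which the thread is faithful, the observation has distribution $d(s_t,c_t)=d(g_t,c_t)$, and the true state follows the thread. So every prefix of a play in $F$ has the same conditional probability in both games. By Lemma 5, $\Phi$ fails in $\mathcal G$ with positive probability, a contradiction.

**(3) ⇒ (1).** Let $\sigma^*$ win the guide game almost-surely. In $\mathcal G$, the controller maintains a history of the guide game with $J_t=\mathit{Supp}(W_t)$, and plays $\sigma^*$ on it.

After round $t$, it records the guide $\hat s_t$ if $d(\hat s_t,c_t)(o_t)>0$. Otherwise it records the first state of $J_t$ from which $o_t$ is possible. Such a state exists because $s_t\in J_t$. The recorded history is therefore legal.

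Fix an adversary $\tau$ in $\mathcal G$, and a full history $h$ of $T$ rounds that has positive probability. Let $F_h$ be the event that the play extends $h$, that neither $s_t$ nor $\hat s_t$ deviates in any round $t\ge T$, and that $\Phi$ fails. By Corollary 12 and countability, it suffices to show that $F_h$ is null.

Let $\bar h$ be the history recorded along $h$. Define an adversary $\tau_h$ in the guide game. He first plays the actions and guides of $\bar h$. Afterwards he extends the states of $h$ by $\mathit{next}$, chooses actions as $\tau$ does on the resulting full history, and picks the guide $\hat s_t$. The history $\bar h$ has positive probability under $\sigma^*$ and $\tau_h$. So, conditioned on $\bar h$, the controller still wins almost-surely.

On $F_h$, for every $t\ge T$, the recorded guide is $\hat s_t$ and $d(\hat s_t,c_t)=d(s_t,c_t)$. Prefixes of plays in $F_h$ thus have the same probability given $h$ as their recorded versions have given $\bar h$. Each recorded play is lost, since the true path is an eventually faithful thread that violates $\Phi$. By Lemma 5, $F_h$ is null. ∎

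### Proof of Theorem 19

**(3) ⇒ (1).** Fix $\varepsilon$, and take $\theta$ and $N$ from Corollary 14. A *script* consists of an initial state and $N$ elements of $O\times S$. There are $L=|S|(|O||S|)^N$ scripts. Choose $\sigma^*$ that loses the pruning game with probability at most $\varepsilon/L$ against every adversary.

In $\mathcal G$, the controller runs the $\theta$-filter and plays $\sigma^*$ on the history with positions $J_t=\mathit{Supp}(w_t)$. By Corollary 14(1), this history is legal as long as $J_t\ne\emptyset$.

Fix an adversary $\tau$ in $\mathcal G$. For a script $\pi$, let $F_\pi$ be the event that

- $s_t\in J_t$ for all $t$, and at most $N$ rounds are noisy;
- $s_0$ and the outcomes $(o_t,s_{t+1})$ of the noisy rounds agree, in order, with $\pi$; and
- $\Phi$ fails.

On $F_\pi$, the states are determined by $\pi$ and the public history.

Define an adversary $\tau_\pi$ in the pruning game. He reconstructs these states and chooses actions as $\tau$ does. In noisy rounds, he picks the observation given by $\pi$ and the set given by the filter.

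Compare the probability of a prefix of a play in $F_\pi$ in the two games. The factors for actions and for calm observations agree. The factors for the initial state and for noisy outcomes are at most $1$ in $\mathcal G$, and equal to $1$ in the pruning game. All these plays are lost in the pruning game. By Lemma 5, $\mathbb P(F_\pi)\le\varepsilon/L$.

Summing over scripts and using Corollary 14(2), $\Phi$ fails with probability at most $2\varepsilon$.

**(2) ⇒ (3).** Write $\mathbb P_s$ for probabilities in $\mathcal G$ started in $s$. Let $\mathcal W$ consist of the nonempty sets $J$ with this property: for every $\varepsilon>0$, some $\sigma$ has $\mathbb P_s^{\sigma,\tau}(\neg\Phi)\le\varepsilon$ for all $s\in J$ and all public $\tau$. By (2), $\mathit{Supp}(\iota)\in\mathcal W$.

Since there are finitely many sets, there is $\eta>0$ such that
$$\forall J'\notin\mathcal W\ \ \forall\sigma\ \ \exists s'\in J'\ \ \exists\text{ public }\tau\colon\quad\mathbb P_{s'}^{\sigma,\tau}(\neg\Phi)>\eta,\tag{3}$$
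where $J'$ ranges over nonempty sets.

*Claim.* From any $J\in\mathcal W$, the controller can ensure the following in the pruning game, with probability arbitrarily close to $1$ against all adversaries. Either no round is noisy and all threads satisfy $\Phi$, or the first noisy round leads to a position in $\mathcal W$.

To prove this, take $\sigma$ witnessing $J\in\mathcal W$ with error $\varepsilon_1$, and play it up to the first noisy round. Fix an adversary $\tau$ in the pruning game. Before that round, each $s\in J$ starts exactly one thread, and every state of the current position lies on one of these threads.

Start $\mathcal G$ in $s$, and let a public adversary imitate $\tau$. The public history then has the same law in both games, up to and including the actions of the first noisy round. The true state follows the thread from $s$. By Lemma 5, the probability that no round is noisy and this thread violates $\Phi$ is at most $\varepsilon_1$.

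Now consider a history $h$ of the pruning game that ends with its first noisy round, with actions $c$, observation $o$ and new position $J'\notin\mathcal W$. Apply (3) to $J'$ and the continuation of $\sigma$ after $h$, obtaining $s'_h$ and $\tau_h$. Since $J'$ is contained in the $\mathit{Post}$-set, the thread from some $s_h\in J$ has reached a state from which $(o,s'_h)$ is possible under $c$. Let $q_s$ be the total probability of the histories $h$ with $s_h=s$.

In $\mathcal G$, let the imitating adversary draw $\tau$'s choice of $(o,J')$ privately and then continue with $\tau_h$. If $s_h=s$, the outcome $(o,s'_h)$ occurs with conditional probability at least $p_{\min}$. Since $\Phi$ ignores prefixes,
$$q_s\,p_{\min}\,\eta\le\mathbb P_s(\neg\Phi)\le\varepsilon_1 .$$
The total failure probability is therefore at most $|S|\,\varepsilon_1\big(1+1/(p_{\min}\eta)\big)$. This proves the claim.

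Finally, restart the strategy of the claim after every noisy round, allowing error $\varepsilon2^{-i}$ in the $i$-th phase for $i\ge1$. With probability at least $1-\varepsilon$, no phase fails. In that case, either infinitely many rounds are noisy, or all threads of the last phase satisfy $\Phi$. Every thread of the play ends in a thread of the last phase, so the controller wins. ∎

## D Proofs of Sect. 6

**Proof of Lemma 20.** Both finite games have exponential size, including the intermediate positions that record the choices within a round.

A nondeterministic automaton with states $S\times\{0,1\}$ reads a play round by round and guesses a thread. For the guide game, its bit is $1$ after a round in which the thread was not faithful. For the pruning game, its bit is $1$ after a noisy round. A play is lost exactly if some run violates $\Phi$ and has bit $1$ only finitely often. This is a Streett condition with $k+1$ pairs.

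Theorem 4 gives a deterministic parity automaton with exponentially many states and $O(|S|(k+1))$ priorities. Shifting the priorities by one complements it. The product game has exponential size and polynomially many priorities, so Theorem 3 solves it in exponential time. ∎

**Proof of Theorem 21.** Hardness follows from Theorem 8 with an empty relation.

For membership, modify the guide game as follows. Add to $J_{t+1}$ the $\leadsto$-successors of $\mathit{Post}(J_t,c_t,o_t)$, and allow threads to use a replacement in every round. Faithfulness in round $t$ now also requires $s_{t+1}=\mathit{next}(s_t,c_t,o_t)$. The proof of Lemma 20 applies unchanged. It remains to prove that (1) and (3) of Theorem 16 are still equivalent.

For (1) ⇒ (3), use the proof of (2) ⇒ (3). The adversary in $\mathcal G$ additionally performs the replacements in $s_0\dots s_T$, and none afterwards.

For (3) ⇒ (1), let $R$ be the 0–1 matrix of $\leadsto$. After the update in round $t$, the controller multiplies its weight vector by $\mathrm{Id}+2^{-t}R$. Then $\mathit{Supp}(W_t)$ is the position in the modified guide game.

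We check Corollary 12 on plays with finitely many replacements. By countability, we may condition on a full history of $T$ rounds and assume that the adversary makes no later replacement. Put $u_T=W_T(s_T)$, and update $u_t$ as before. Then $W_t(s_t)\ge u_t$ for $t\ge T$.

By subadditivity, the extra multiplication increases $X_{t+1}$ by a factor of at most $1+\beta_t$, where $\beta_t=2^{-\gamma t}|S|\rho_{\max}$. Define $Z_t$ and $N_t$ by counting from round $T$. The proof of Theorem 10 shows that
$$Z_t\,M^{-N_t}\prod_{T\le i<t}(1+\beta_i)^{-1}$$
is a nonnegative supermartingale. The product converges to a positive number, and $N_\infty$ is almost-surely finite. Hence $\sum_{t\ge T}D_t<\infty$ almost-surely, which gives Corollary 12.

The proof of (3) ⇒ (1) now applies, with $F_h$ restricted to plays that have no replacement after $h$. ∎

**Proof of Theorem 22.** Assume $\varepsilon<1$. Take $\theta$ and $N$ from Corollary 14, and let $\Gamma$ be the event in its second item. For every $\sigma$,
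$$0\le\mathbb P^\sigma(\Phi)-\mathbb P^\sigma(\Phi\cap\Gamma)\le\varepsilon .$$
We compute $\sup_\sigma\mathbb P^\sigma(\Phi\cap\Gamma)$ exactly.

Build an MDP with a sink and with states $(j,x,f)$. Here $j\le N$ counts noisy rounds, and $x$ is the normalized filter just after the last noisy round, initially $\iota$. The map $f\colon\mathit{Supp}(x)\to S$ gives the current state on each thread started there. The current normalized filter $w$ is the image of $x$ under $f$. Transitions are labelled by observations.

- A calm action draws $o$ from the common distribution and updates $f$ by $\mathit{next}$.
- For a noisy action and an observation $o$, let $w'$ be the pruned update of $w$. If $j<N$ and $w'\neq0$, the MDP moves to $(j+1,w'/|w'|,\mathrm{id})$ with probability $|w'|$. All remaining probability goes to the sink.

By induction on $j$, only finitely many states are reachable, and they can be enumerated.

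A run that enters the sink has payoff $0$. Any other run has a final value of $x$. Its payoff is the total $x$-mass of the states $s$ for which the sequence of values $f(s)$ satisfies $\Phi$.

Strategies of the POMDP and of this MDP correspond. For a public history $h$ of $t$ rounds, let $\sigma(h)$ be the product of the probabilities that $\sigma$ gives to its actions. By induction,
$$\mathbb P^\sigma\big(h,\ s_i\in J_i\text{ for all }i\le t,\ s_t=s\big)=\sigma(h)\,w_t(s).$$
In calm rounds, all remaining states generate the same observation distribution and follow their threads. Summing over the history up to the last noisy round therefore shows that the expected payoff of $\sigma$ is $\mathbb P^\sigma(\Phi\cap\Gamma)$.

The payoff depends only on the set of MDP states visited infinitely often. Almost-surely, this set is the state set of an end component. Conversely, inside any end component, the controller can visit exactly its states infinitely often [2, 13]. The optimum is thus the maximal expected reward from stopping in an end component and collecting its payoff. A linear program computes this value. ∎
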